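\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,thm-restate,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\M}{\mathcal M}
\newcommand{\Ri}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Direct Proof of the Quantitative Latschev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

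\begin{abstract}
By a theorem of Latschev, a closed Riemannian manifold can be recovered up to
homotopy from a Vietoris--Rips complex of any metric space close enough to it.
Majhi made the theorem quantitative, in terms of the convexity radius and the
sectional curvatures. We give a short proof of Majhi's theorem with the same
constants. We construct maps in both directions between the complex and the
manifold, and deform their compositions to the identity along geodesics and
line segments. The proof does not use Hausmann's theorem, subdivisions, or
homotopy groups, and it needs only textbook Riemannian geometry. The same
argument gives Majhi's theorem for Euclidean submanifolds on a larger range of
scales.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{Vietoris--Rips complex} $\Ri_\beta(X)$ of a metric space $X$ at scale
$\beta>0$ is the simplicial complex formed by the non-empty finite subsets of
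$X$ whose diameter is less than $\beta$. It can be computed from pairwise
distances alone. For this reason it is a standard tool for inferring the
topology of a space from a sample.

\subsection{Motivation}
Hausmann \cite{Hausmann} proved that a closed Riemannian manifold $\M$ has the
homotopy type of $\Ri_\beta(\M)$ when $\beta$ is small. Latschev
\cite{Latschev} showed that the same is true of $\Ri_\beta(S)$ for every metric
space $S$ sufficiently close to $\M$ in the Gromov--Hausdorff distance. Majhi
\cite{Majhi} then found explicit bounds on both the scale and the distance.

The proofs of Majhi's theorem known to us have two stages. One compares
$\Ri_\beta(S)$ with a Vietoris--Rips complex of $\M$, and the other compares
that complex with $\M$. Our aim is to show that $\Ri_\beta(S)$ can be compared
with $\M$ in a single step, which is elementary.

\subsection{Related Work}
Majhi \cite{Majhi} shows that a simplicial map from a Vietoris--Rips complex of
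$\M$ to $\Ri_\beta(S)$ is bijective on homotopy groups, and concludes by
Whitehead's theorem. Injectivity comes from Hausmann's theorem at two scales.
For surjectivity, a sphere is approximated simplicially and subdivided, and the
barycenters are sent to circumcenters. The distances between these are
controlled by Dekster's extension \cite{Dekster} of Jung's theorem.

Komendarczyk, Majhi and Tran \cite{KMT} carry out this plan for spaces of
curvature bounded above. Oudot and Waas \cite{OW} prove a persistent version for
such spaces. They combine a persistent Hausmann theorem, obtained from metric
thickenings, with a map that shrinks a subdivided Vietoris--Rips complex. Both
works treat more general settings than we do. In the noiseless case $S=\M$,
short proofs at small scales were given by Virk \cite{Virk}, using nerves, and
by Adamaszek, Adams and Frick \cite{AAF} for metric thickenings, using Karcher
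means and linear homotopies. For Euclidean samples, see also Attali, Lieutier
and Salinas \cite{ALS} and Kim et al.\ \cite{Kim}.

Several of our ingredients are borrowed. The use of a Jung inequality with the
constant $3/4$, and the arithmetic that leads from it to $1/14$, are Majhi's.
Our proof of that inequality is the classical obtuse-angle argument; sharper
results are in \cite{Dekster,LS}. Mapping the complex to $\M$ one simplex at a
time goes back to Hausmann \cite{Hausmann}, and our construction is an instance
of the carrier lemma \cite{Bjorner}. Partitions of unity and extension over
skeleta are familiar from the nerve theorem and from Petersen's work
\cite{Petersen} on Gromov--Hausdorff close spaces. The reweighting
\eqref{eqn:h} adapts the ``pumping'' map of Adams, Frick and Virk
\cite[Lemma~4.3]{AFV}, also used by Gillespie \cite{Gillespie}. They push mass
into a fixed open set, while we push it into a ball that moves with the point.
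The map in Section~\ref{sec:euclidean} is that of Adams and Mirth \cite{AM}.

\subsection{Our Contribution}
Our contribution is a new proof of the following theorem, which is the main
result of \cite{Majhi}. The number $\Delta(\M)$ is defined in
\eqref{eqn:delta}. We do not need the assumption, made in \cite{Majhi}, that $S$
is compact.

\begin{restatable*}[Manifold Reconstruction]{theorem}{ghhom}\label{thm:gh}
Suppose that $\M$ is a closed, connected Riemannian manifold, $S$ is a metric
space, and $0<\zeta\leq1/14$. If
\[
  d_{GH}(\M,S)<\zeta\beta\quad\text{and}\quad(1+2\zeta)\beta<\Delta(\M),
\]
then $|\Ri_\beta(S)|$ is homotopy equivalent to $\M$.
\end{restatable*}

The idea is to map the complex to $\M$ so that each point lands near
\emph{some} vertex of its simplex. The allowed target for a simplex is then a
union of balls. This union is contractible and grows with the simplex, so the
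map can be built without subdividing. The weak control is enough because the
weight on the remaining vertices can be continuously removed.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:abstract} contains
the proof. In Section~\ref{sec:euclidean}, the same lemma yields the next
statement, in which $\tau(\M)$ is the reach. It contains the second theorem of
\cite{Majhi}; see Remark~\ref{rem:range}.

\begin{restatable*}[Submanifold Reconstruction]{theorem}{hhom}\label{thm:h}
Suppose that $\M\subset\R^d$ is a closed smooth submanifold, $S\subset\R^d$, and
$0<\zeta\leq1/14$. If
\[
  d_{H}(\M,S)<\zeta\beta\quad\text{and}\quad
  (1+2\zeta)\beta\leq\tfrac89\,\tau(\M),
\]
then $|\Ri_\beta(S)|$ is homotopy equivalent to $\M$.
\end{restatable*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric Spaces}
We write $\B(p,r)$ for the open ball of radius $r$ about $p$. A
\emph{correspondence} between non-empty metric spaces $X$ and $S$ is a set
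$\C\subset X\times S$ that projects onto both factors. Its \emph{distortion} is
\[
  \dist(\C)=\sup_{(p,x),(q,y)\in\C}\big|d_X(p,q)-d_S(x,y)\big|.
\]
The \emph{Gromov--Hausdorff distance} $d_{GH}(X,S)$ is half the infimum of these
distortions. For subsets of a common metric space, it is at most the Hausdorff
distance $d_H(X,S)$.

\subsection{Simplicial Complexes}
A point of the realization $|\K|$ of a simplicial complex $\K$ is a formal
convex combination $z=\sum_x z_x\,x$ of vertices whose support
$\supp z=\{x:z_x>0\}$ is a simplex. We give $|\K|$ the weak topology. Thus a map
on $|\K|$, or on $|\K|\times[0,1]$, is continuous if it is continuous on
$|\sigma|$, or on $|\sigma|\times[0,1]$, for every simplex $\sigma$. The metric
topology, used in \cite{Majhi}, gives the same homotopy type: the identity map
from the weak to the metric topology is a homotopy equivalence \cite{Dowker}.

\subsection{Riemannian Manifolds}
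Let $\M$ be a closed, connected Riemannian manifold with geodesic distance
$d_\M$. A subset is \emph{convex} if any two of its points are joined by exactly
one minimizing geodesic of $\M$, and this geodesic stays in the subset. The
\emph{convexity radius} $\rho(\M)$ is the largest number such that all balls of
smaller radius are convex. Let $\kappa(\M)$ be the supremum of the sectional
curvatures, taken to be $0$ if $\dim\M\leq1$. As in \cite{Majhi}, put
\begin{equation}\label{eqn:delta}
  \Delta(\M)=
  \begin{cases}
    \rho(\M)&\text{if }\kappa(\M)\leq0,\\
    \min\Big\{\rho(\M),\,\frac{\pi}{4\sqrt{\kappa(\M)}}\Big\}
      &\text{if }\kappa(\M)>0.
  \end{cases}
\end{equation}
When the minimizing geodesic from $p$ to $q$ is unique, we denote it by
$\gamma_{p,q}\colon[0,1]\to\M$. We use three textbook facts. The Appendix
recalls why they hold in this range of distances.

\begin{proposition}[Standard Facts]\label{prop:facts}
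\leavevmode
\begin{enumerate}[(i)]
\item The point $\gamma_{p,q}(t)$ is continuous in $(p,q,t)$ wherever it is
defined.
\end{enumerate}
Suppose that $\kappa(\M)\leq1$ and $d_\M(c,a)=d_\M(c,b)=R$, where
$0<R<\min\{\rho(\M),\pi/2\}$. Let $\theta$ be the angle at $c$ between
$\gamma_{c,a}$ and $\gamma_{c,b}$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item (First variation) The derivative of $d_\M(\gamma_{c,a}(t),b)$ at $t=0$ is
$-R\cos\theta$.
\item (Rauch comparison) $\cos d_\M(a,b)\leq\cos^2R+\sin^2R\,\cos\theta$.
\end{enumerate}
\end{proposition}

\section{Abstract Manifold Reconstruction}\label{sec:abstract}
We first construct a map from a Vietoris--Rips complex to $\M$, and then a
homotopy inverse for it.

\subsection{Jung's Theorem and Anchored Maps}
We need only a crude form of Jung's theorem, which is quickly proved.

\begin{proposition}[Common Point]\label{prop:jung}
If $A\subset\M$ is finite and non-empty and $\diam A<D<\Delta(\M)$, then the
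balls $\B(a,\frac34D)$, $a\in A$, have a point in common.
\end{proposition}

\begin{proof}
Rescale the metric so that $D=\pi/4$. Then $\kappa(\M)\leq1$ and
$\rho(\M)>\pi/4$ by \eqref{eqn:delta}. Let $c$ minimize
$\max_{a\in A}d_\M(\cdot,a)$ on the compact space $\M$, and let $R$ be the
minimum. Clearly $R\leq\diam A<\pi/4$. We must show that $R<3\pi/16$, so assume
$R>0$.

Fix $a\in A$ at distance $R$ from $c$. Some $b\in A$ at distance $R$ from $c$
makes an angle $\theta\geq\pi/2$ with $a$. Otherwise, by
Proposition~\ref{prop:facts}(ii), moving $c$ slightly toward $a$ would bring
all its distances to $A$ below $R$. Now Proposition~\ref{prop:facts}(iii) gives
\[
  \cos^2R\;\geq\;\cos d_\M(a,b)\;>\;\cos\tfrac\pi4\;>\;0.7
  \;>\;\tfrac12\big(1+\sin\tfrac\pi8\big)\;=\;\cos^2\tfrac{3\pi}{16},
\]
where we used $\sin\frac\pi8<\frac\pi8<0.4$. Hence $R<3\pi/16$.
\end{proof}

\begin{definition}[Anchored Map]
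Let $X$ be a metric space. A continuous map $T\colon|\Ri_D(X)|\to X$ is
\emph{$r$-anchored} if for every $z$ there is a vertex $a\in\supp z$ with
$d_X(T(z),a)<r$.
\end{definition}

\begin{proposition}[Existence]\label{prop:anchor}
For $0<D<\Delta(\M)$, there is a $\frac34D$-anchored map
$T\colon|\Ri_D(\M)|\to\M$.
\end{proposition}

\begin{proof}
For a simplex $\sigma$, let $V_\sigma=\bigcup_{a\in\sigma}\B(a,\frac34D)$. These
balls are convex, and they share a point $c$ by Proposition~\ref{prop:jung}. So
$(q,t)\mapsto\gamma_{q,c}(t)$ contracts $V_\sigma$ within itself.

We define $T$ by induction on dimension so that $T(|\sigma|)\subset V_\sigma$.
On vertices, put $T(a)=a$. If $T$ is defined on the proper faces of $\sigma$,
then it maps the boundary of $|\sigma|$ into $V_\sigma$, because
$V_{\sigma'}\subset V_\sigma$ for $\sigma'\subset\sigma$. As $V_\sigma$ is
contractible, this map extends to $|\sigma|\to V_\sigma$. In the end
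$T(z)\in V_{\supp z}$ for every $z$, as required.
\end{proof}

\subsection{Homotopy Equivalence}
The remaining step involves no Riemannian geometry.

\begin{lemma}[Homotopy Inverse]\label{lem:inverse}
Let $X$ be a compact metric space and $S$ a metric space. Let $r,\eps,\beta>0$
satisfy $2d_{GH}(X,S)<\eps$ and $r+\eps\leq\beta$. Assume that
\begin{enumerate}[(a)]
\item there is an $r$-anchored map $T\colon|\Ri_{\beta+\eps}(X)|\to X$, and
\item every continuous map $X\to X$ that moves each point by less than $\beta$
is homotopic to the identity.
\end{enumerate}
Then $|\Ri_\beta(S)|$ is homotopy equivalent to $X$.
\end{lemma}

\begin{proof}
Fix a correspondence $\C\subset X\times S$ and $\eta>0$ with
$\dist(\C)+2\eta<\eps$.

\smallskip\noindent\emph{The map $g\colon|\Ri_\beta(S)|\to X$.}
For each $x\in S$, choose $\psi(x)\in X$ with $(\psi(x),x)\in\C$. Since $\psi$
increases distances by less than $\eps$, it is a simplicial map
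$\Ri_\beta(S)\to\Ri_{\beta+\eps}(X)$. Put $g=T\circ|\psi|$. By (a), for every
$z$,
\begin{equation}\label{eqn:g}
  d_X(g(z),\psi(x))<r\quad\text{for some }x\in\supp z.
\end{equation}

\smallskip\noindent\emph{The map $f\colon X\to|\Ri_\beta(S)|$.}
Choose finitely many pairs $(p_i,y_i)\in\C$ such that the balls $\B(p_i,\eta)$
cover $X$. Take a partition of unity $(\lambda_i)$ subordinate to this cover,
and put
\[
  f(p)=\sum_i\lambda_i(p)\,y_i.
\]
If $\lambda_i(p),\lambda_j(p)>0$, then $d_S(y_i,y_j)\leq2\eta+\dist(\C)<\beta$.
So $f$ is a continuous map into a finite subcomplex of $|\Ri_\beta(S)|$. Also,
$\lambda_i(p)>0$ implies $d_X(p,p_i)<\eta$, and therefore
\begin{equation}\label{eqn:f}
  \big|d_S(x,y)-d_X(\psi(x),p)\big|<\eps
  \quad\text{for all }x\in S\text{ and }y\in\supp f(p).
\end{equation}

\smallskip\noindent\emph{The composition $g\circ f$.}
Let $p\in X$. By \eqref{eqn:g}, some $y\in\supp f(p)$ has
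$d_X(g(f(p)),\psi(y))<r$. By \eqref{eqn:f} with $x=y$, we have
$d_X(\psi(y),p)<\eps$. Hence $g\circ f$ moves $p$ by less than
$r+\eps\leq\beta$. It is homotopic to the identity by (b).

\smallskip\noindent\emph{The composition $f\circ g$.}
We remove from $z$ the vertices that are far from $g(z)$, by setting
\begin{equation}\label{eqn:h}
  h(z)=\frac{\sum_x w_x(z)\,x}{\sum_x w_x(z)},\qquad
  w_x(z)=z_x\cdot\max\big\{0,\;r-d_X(g(z),\psi(x))\big\}.
\end{equation}
The denominator is positive by \eqref{eqn:g}. Since $\supp h(z)\subset\supp z$,
the segment from $z$ to $h(z)$ lies in $|\Ri_\beta(S)|$. If $x\in\supp h(z)$ and
$y\in\supp f(g(z))$, then \eqref{eqn:f} gives
\[
  d_S(x,y)<d_X(\psi(x),g(z))+\eps<r+\eps\leq\beta.
\]
Thus $\supp h(z)\cup\supp f(g(z))$ is a simplex, and the segment from $h(z)$ to
$f(g(z))$ also lies in $|\Ri_\beta(S)|$. Moving along the two segments in turn
is a homotopy from the identity to $f\circ g$. It is continuous because, on each
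$|\sigma|\times[0,1]$, it has continuous barycentric coordinates and stays in
the finite subcomplex spanned by $\sigma$ and the $y_i$.
\end{proof}

\ghhom
\begin{proof}
Put $\eps=2\zeta\beta$, $D=\beta+\eps$, and $r=\frac34D$. Then
$2d_{GH}(\M,S)<\eps$ and $D<\Delta(\M)$. Since $\zeta\leq1/14$,
\begin{equation}\label{eqn:budget}
  r+\eps=\big(\tfrac34+\tfrac72\zeta\big)\beta\leq\beta.
\end{equation}
We apply Lemma~\ref{lem:inverse} with $X=\M$. Condition (a) is
Proposition~\ref{prop:anchor}. For (b), let $u\colon\M\to\M$ be continuous and
move each point by less than $\beta$. Then $p$ and $u(p)$ lie in the convex ball
$\B(p,\beta)$, so $(p,t)\mapsto\gamma_{p,u(p)}(t)$ is a homotopy from the
identity to $u$.
\end{proof}

\begin{remark}
Taking $S=\M$ and $\zeta$ small, we obtain Hausmann's theorem for
$\beta<\Delta(\M)$ as a consequence.
\end{remark}

\section{Hausdorff Reconstruction of Euclidean Submanifolds}
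\label{sec:euclidean}
In this section, $\M\subset\R^d$ is a closed smooth submanifold, and we give it
the \emph{Euclidean} distance. Its \emph{reach} $\tau=\tau(\M)$ is the largest
number such that every $m\in\R^d$ at distance less than $\tau$ from $\M$ has a
unique nearest point $P(m)\in\M$. Federer \cite[Theorem~4.8(4),(7)]{Federer}
proved that $P$ is continuous on the set of these $m$, and that
\begin{equation}\label{eqn:federer}
  2\,\langle m-P(m),\,a-P(m)\rangle\leq
  \frac{\norm{m-P(m)}}{\tau}\,\norm{a-P(m)}^2
  \quad\text{for all }a\in\M.
\end{equation}
Here an anchored map is given by a formula.

\begin{proposition}[Projected Barycenter]\label{prop:euclid}
For $0<D\leq\frac89\tau$, the formula $T(z)=P(m)$, where
$m=\sum_az_a\,a\in\R^d$, defines a $\frac34D$-anchored map $|\Ri_D(\M)|\to\M$.
\end{proposition}

\begin{proof}
Put $r=\frac34D$, so that $r\leq\frac23\tau$. We have
\[
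  \sum_az_a\norm{a-m}^2=\frac12\sum_{a,b}z_az_b\norm{a-b}^2
  <\frac{D^2}2=\frac89r^2.
\]
So some $a\in\supp z$ has $\norm{a-m}^2<\frac89r^2$. In particular, the distance
$t$ from $m$ to $\M$ is less than $\tau$, and $T$ is defined and continuous. If
$\norm{a-P(m)}\geq r$, then \eqref{eqn:federer} gives
\[
  \norm{a-m}^2\geq\Big(1-\frac t\tau\Big)\norm{a-P(m)}^2+t^2
  \geq r^2-\frac23rt+t^2=\frac89r^2+\Big(t-\frac r3\Big)^2.
\]
This contradicts the choice of $a$.
\end{proof}

\hhom
\begin{proof}
Again put $\eps=2\zeta\beta$, $D=\beta+\eps$, and $r=\frac34D$. Then
\eqref{eqn:budget} holds, and $2d_{GH}(\M,S)\leq2d_H(\M,S)<\eps$. Condition (a)
of Lemma~\ref{lem:inverse} is Proposition~\ref{prop:euclid}. For (b), if $u$
moves each point by less than $\beta<\tau$, then
$(p,t)\mapsto P\big((1-t)p+t\,u(p)\big)$ is a homotopy from the identity to $u$.
\end{proof}

\begin{remark}\label{rem:range}
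The corresponding theorem in \cite{Majhi} assumes $0<\zeta<1/14$ and
\[
  \frac1\zeta\,d_H(\M,S)<\beta\leq
  \frac{3(1+2\zeta)(1-14\zeta)}{8(1-2\zeta)^2}\,\tau.
\]
The right-hand side is less than $\frac38\tau$, because
$(1-2\zeta)^2-(1+2\zeta)(1-14\zeta)=8\zeta+32\zeta^2>0$. Theorem~\ref{thm:h}
allows $\beta$ up to $\frac79\tau$ for every $\zeta\leq1/14$, so it implies that
theorem. We do not claim to improve the constants of \cite{ALS,Kim}.
\end{remark}

\section{Conclusion}
Both reconstruction theorems follow from Lemma~\ref{lem:inverse} once an
anchored map is available, and curvature is used only to produce that map. If
the ratio $3/4$ can be replaced by some $J<1$, then \eqref{eqn:budget} holds for
$\zeta\leq\frac{1-J}{2(1+J)}$. This is the threshold found by Oudot and Waas
\cite{OW} in terms of the Jung constant. Since the lemma applies to any compact
metric space, it would be interesting to find anchored maps on spaces that have
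neither an upper curvature bound nor positive reach.

\appendix
\section{Additional Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:facts}]
(i) Let $(p_n,q_n)\to(p,q)$, with all these pairs joined by unique minimizing
geodesics. By the Arzel\`a--Ascoli theorem, every subsequence of
$(\gamma_{p_n,q_n})$ has a uniformly convergent subsequence. Its limit is a
minimizing geodesic from $p$ to $q$, and so equals $\gamma_{p,q}$.

(ii) Fix $s$ with $R<s<\min\{\rho(\M),\pi/2\}$. A cut point of $p$ is either
conjugate to $p$ along a minimizing geodesic or joined to $p$ by two minimizing
geodesics \cite[Ch.~13, Prop.~2.2]{doCarmo}. Neither happens in $\B(p,s)$:
conjugate points are at least $\pi$ apart along a geodesic when
$\kappa(\M)\leq1$, and the ball is convex. Hence, for every $p$, the map
$\exp_p$ is a diffeomorphism from the tangent ball of radius $s$ onto $\B(p,s)$.
Taking $p=b$, we see that $d_\M(\cdot,b)$ is smooth near $c$. By the Gauss
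lemma, its gradient at $c$ is $-\gamma_{c,b}'(0)/R$. The inner product of this
vector with $\gamma_{c,a}'(0)$ is $-R\cos\theta$.

(iii) Identify $\B(c,s)$, by normal coordinates, with a ball of radius $s$ in
the unit sphere of the same dimension. Rauch's comparison theorem
\cite[Ch.~10, Prop.~2.5]{doCarmo} says that, since $\kappa(\M)\leq1$, this map
to the sphere does not increase the lengths of curves. By convexity,
$\gamma_{a,b}$ stays in $\B(c,s)$. So the spherical distance $\ell$ between the
images of $a$ and $b$ satisfies $\ell\leq d_\M(a,b)\leq2R<\pi$. The spherical
law of cosines now gives
$\cos d_\M(a,b)\leq\cos\ell=\cos^2R+\sin^2R\,\cos\theta$.
\end{proof}

\end{document}
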